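\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sm}{\mathfrak{S}}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The generic dichotomy for 4-dim Hamiltonians]
{A short proof of the generic dichotomy for $4$-dimensional $C^2$ Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bessa and Lopes Dias on the Lyapunov exponents of $C^2$-generic Hamiltonians on compact symplectic $4$-manifolds. The conclusion is stronger than the original one: the regular energy surfaces that are Anosov or have zero exponents almost everywhere fill a set of full measure. Only one kind of perturbation is used, a rapidly oscillating shear, and there is no division into cases.
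\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A conservative system can have non-zero Lyapunov exponents without being uniformly hyperbolic, but in the $C^1$ topology this behaviour is fragile. Ma\~n\'e~\cite{M1,M2} announced, and Bochi~\cite{B1} proved, that a $C^1$-generic area-preserving diffeomorphism of a compact surface is Anosov or has zero exponents almost everywhere. There are extensions to higher dimensions by Bochi and Viana~\cite{BV1} and by Bochi~\cite{B2}, and to volume-preserving flows on $3$-manifolds by Bessa~\cite{Be}. Bessa and Lopes Dias~\cite{BD} treated Hamiltonians with two degrees of freedom, for which the alternative has to be decided on each energy surface. The purpose of this paper is to give a simpler proof of their theorem.

\medskip

Let $(M,\omega)$ be a compact symplectic $4$-manifold, possibly with boundary, and let $\mu$ be its Liouville measure. As in~\cite{BD}, $C^2(M,\Rr)$ is the Banach space of $C^2$ functions that are constant on each component of $\partial M$, and its elements are called Hamiltonians. A \emph{regular energy surface} $\EE$ of $H$ is a connected component of a level set without critical points. It carries an invariant volume $\mu_\EE$.

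\begin{maintheorem}\label{thm1}
There is a residual set $\mathfrak R\subset C^2(M,\Rr)$ such that, for $H\in\mathfrak R$, the union of the regular energy surfaces $\EE$ that are Anosov or have zero Lyapunov exponents $\mu_\EE$-a.e.\ has full $\mu$-measure. In particular, this union is open $\mu$-mod $0$ and dense in $M$.
\end{maintheorem}

The last sentence is Theorem~1 of~\cite{BD}. The full measure statement also yields Theorem~2 of~\cite{BD}, which was proved there for a dense set of Hamiltonians, on a residual set.

\begin{maintheorem}\label{thm2}
For $H\in\mathfrak R$ there is an invariant decomposition $M=D\cup Z\pmod 0$ such that all Lyapunov exponents vanish on $Z$, and $D$ is a countable union of compact invariant sets, each having a dominated splitting for the transversal linear Poincar\'e flow.
\end{maintheorem}

We keep Ma\~n\'e's basic idea. Where hyperbolicity fails, a small perturbation sends the expanding direction to the contracting one, so that earlier growth is undone later. The difficulty is to do this for many orbits at once. In the scheme of~\cite{B1,Be}, on which~\cite{BD} relies for this part, the exchange must succeed on nearly all of the support of the perturbation. There are three cases, the hardest of which needs nested rotations. A recurrence lemma then places the exchange in the middle of a long orbit segment. Finally, a Kakutani tower is built from such segments, and the visits to its uncontrolled part are estimated. We replace all this by three steps.
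\begin{enumerate}
\item A rapidly oscillating term added to $H$ produces exactly a given small shear on almost half of any thin tube, and the inverse shear on almost all the rest (Lemma~\ref{shear}).
\item Lack of hyperbolicity is used in one form only: the stable vector fails to contract during a long time. Shears along this vector make the unstable direction perform a simple random walk. When the walk reaches a prescribed site, one more shear completes the exchange (Lemma~\ref{exchange}).
\item It suffices to remove a fixed fraction of the exponent. So the exchange may fail on three quarters of the tube, it may occur anywhere in the orbit segment, and the tubes may miss most of the manifold. The gain is computed by a single integral (Lemma~\ref{local}).
\end{enumerate}

The closest earlier work is~\cite{B2}, from which we take the idea of steering a direction by a stopped random walk. There the walk handles a fourth case, which does not arise for area-preserving cocycles, while the three other cases are kept. That paper also shortens the global argument of~\cite{BV1}. Tilting the unstable direction and then finishing with a second small move resembles the case of two rotations in~\cite{B1}. Repeating an oscillating perturbation on the sets where the previous one has constant derivative is the lamination procedure of convex integration, see~\cite{MS}. Our choice of tubes is the usual greedy argument for Rokhlin's lemma.

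No lemma from these papers is assumed. Apart from basic measure theory and differential topology, we use the theorems of Oseledets and Darboux, the $C^1$-openness of Anosov flows, and the recurrence of the simple random walk on $\Zz$.

\medskip

Section~\ref{prelim} collects standard material, with proofs. In section~\ref{mainproofs} both theorems are deduced from Proposition~\ref{main}. The perturbations are built in section~\ref{perturb}, and the proposition is proved in section~\ref{end}.

\section{Preliminaries}\label{prelim}

\subsection{Basic notions}

The vector field $X_H$ is defined by $\iota_{X_H}\omega=dH$, and $\varphi_H^t$ is its flow. We normalize $\mu$ to be the measure of $\omega^2/2$. On the regular energy levels it disintegrates as $d\mu=d\mu_\EE\,de$, where $e$ is the energy.

Fix a Riemannian metric compatible with $\omega$, so that $|X_H|=|dH|$, and set $\|H\|_{C^2}=\max_M(|H|+|dH|+|\nabla dH|)$. On each bounded set of Hamiltonians there is $L$ such that
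\begin{equation}\label{L}
1\le\|D\varphi_H^t(x)\|\le e^{L|t|}.
\end{equation}

Let $\CC(H)$ be the union of the level sets of $H$ that contain a critical point or a boundary point. The set $\{(x,H)\colon x\in\CC(H)\}$ is closed. Let $\Sm$ be the set of $C^\infty$ Hamiltonians whose critical points form a null set. By Sard's theorem, $\mu(\CC(H))=0$ for $H\in\Sm$.

The set $\Sm$ is dense. Indeed, $C^\infty$ Hamiltonians are dense. If $H$ is one of them and $G$ is a Morse function constant on $\partial M$, then the critical sets of the functions $H+cG$, $c\in\Rr$, are pairwise disjoint outside the finite critical set of $G$. So all but countably many of them are null.

\subsection{Lyapunov exponents and the transversal linear Poincar\'e flow}

By Oseledets' theorem~\cite{O}, for $\mu$-a.e.\ $x$ the space $T_xM$ splits into subspaces on each of which $\frac1t\log|D\varphi_H^t(x)v|$ converges to a constant as $t\to\pm\infty$. These constants are the Lyapunov exponents. The largest is
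$$
\lambda(H,x)=\lim_{t\to+\infty}\frac1t\log\|D\varphi_H^t(x)\|.
$$
Since the flow is symplectic, the exponents are symmetric about $0$. Thus they all vanish when $\lambda(H,x)=0$.

At a regular point $x$ let $\NN_x=\ker dH(x)/\Rr X_H(x)$, with the quotient norm. This is a Euclidean plane whose area form is induced by $\omega$, because the metric is compatible. The tangent flow induces area-preserving maps $\Phi_H^t(x)\colon\NN_x\to\NN_{\varphi_H^t(x)}$, the \emph{transversal linear Poincar\'e flow}. We have $1\le\|\Phi_H^t(x)\|\le\|D\varphi_H^t(x)\|$.

\begin{lemma}\label{oseledets}
For $\mu$-a.e.\ regular $x$, $\frac1t\log\|\Phi_H^t(x)\|$ tends to $\lambda=\lambda(H,x)$ as $t\to+\infty$. If $\lambda>0$, there are $u,s\in\NN_x$ with $\omega(u,s)=1$ and
\begin{equation}\label{us}
|\Phi_H^t(x)u|=e^{\lambda t+o(|t|)},\qquad|\Phi_H^t(x)s|=e^{-\lambda t+o(|t|)},\qquad t\to\pm\infty.
\end{equation}
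\end{lemma}

\begin{proof}
The case $\lambda=0$ is clear. Otherwise take $v\in T_xM$ with exponent $-\lambda$. As $dH(D\varphi_H^tv)$ is constant in $t$, it is zero. Since almost every $x$ is recurrent, $|X_H(\varphi_H^t(x))|$ does not tend to $0$, so $v\notin\Rr X_H(x)$. Hence $v$ defines a non-zero vector of $\NN_x$ that is contracted at rate at least $\lambda$. By preservation of area, $\|\Phi_H^t(x)\|\ge e^{\lambda t+o(t)}$, which proves the first claim. The second is Oseledets' theorem for $\Phi_H^t$.
\end{proof}

\subsection{Hyperbolic structure}\label{hyp}

A compact invariant subset $\Lambda$ of a regular energy surface $\EE$ is \emph{hyperbolic} if there is a continuous invariant splitting $T_\Lambda\EE=E^u\oplus E^s\oplus\Rr X_H$, where $E^s$ and $E^u$ are contracted uniformly and exponentially in the future and in the past, respectively. The surface is \emph{Anosov} if it is itself hyperbolic.

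Let $\An(H)$ be the union of the Anosov surfaces in $M\setminus\CC(H)$. The Anosov property persists under $C^1$-small changes of the vector field, with locally uniform constants and continuously varying splitting~\cite[\S17.4]{KH}. By the implicit function theorem, the surfaces in $M\setminus\CC(H)$ vary continuously in the $C^2$ topology with the point and the Hamiltonian. Hence $\{(x,H)\colon x\in\An(H)\}$ is open.

For $C\in\Nn$, let $\Lambda_C$ be the set of points $x\notin\CC(H)$ having a unit vector $s\in\NN_x$ with
\begin{equation}\label{contr}
|\Phi_H^{t+\tau}(x)s|\le Ce^{-\tau/C}\,|\Phi_H^t(x)s|,\qquad t\in\Rr,\ \tau\ge0.
\end{equation}
This set is invariant and closed in $M\setminus\CC(H)$. The next two lemmas are well known; see~\cite{D} for the first and~\cite{BR,BV2,X,Be} for versions of the second. We include short proofs.

\begin{lemma}\label{doering}
For each energy surface $\EE\subset M\setminus\CC(H)$, the set $\Lambda_C\cap\EE$ is hyperbolic.
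\end{lemma}

\begin{proof}
Let $x\in\Lambda_C\cap\EE$. At the points $\varphi_H^n(x)$, $n\in\Zz$, take orthonormal frames of $T\EE$ whose first vector is along $X_H$ and whose second represents the direction of $\Phi_H^n(x)s$. In these frames $D\varphi_H^1$ is upper triangular with bounded entries. The products of the first diagonal entries are bounded above and below. Those of the second decay uniformly and exponentially, by~\eqref{contr}. Those of the third grow in the same way, by preservation of area.

We remove the entries $(2,3)$, $(1,2)$ and $(1,3)$, in this order, by bounded triangular changes of frame. Each step asks for a bounded solution of $y_{n+1}=\alpha_ny_n+\beta_n$, where $\beta_n$ is bounded and $\alpha_n$ is the quotient of two different diagonal entries. A geometric series over the past or over the future gives such a solution. We obtain lines $E^s$ and $E^u$ whose rates and angles are bounded independently of $x$. They consist of the vectors that tend to zero in the future and in the past, respectively. So they are unique, hence invariant under the flow and, by the uniform bounds, continuous.
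\end{proof}

\begin{lemma}\label{bowen}
Let $H$ be $C^\infty$ and let $\EE\subset M\setminus\CC(H)$ be an energy surface. If $\Lambda\subset\EE$ is hyperbolic and $\mu_\EE(\Lambda)>0$, then $\Lambda=\EE$.
\end{lemma}

\begin{proof}
We may replace $\Lambda$ by the support of $\mu_\EE|_\Lambda$. Distances and exponential maps below are those of $\EE$. Let $f=\varphi_H^1|_\EE$. For $x\in\Lambda$ write $x_k=f^k(x)$ and $\sigma_k=\|Df^k(x)|_{E^u}\|$. By hyperbolicity there is $C\geq1$, independent of $x$, such that
$$
\|Df^{k-j}(x_j)\|\le C\sigma_k/\sigma_j\quad(0\le j\le k),\qquad\sigma_0+\dots+\sigma_k\le C\sigma_k.
$$
Write $f^k(\exp_xv_0)=\exp_{x_k}v_k$. As long as these vectors are small, $v_{j+1}=Df(x_j)v_j+O(|v_j|^2)$. So, after enlarging $C$,
$$
|v_k-Df^k(x)v_0|\le C\sum_{j<k}\frac{\sigma_k}{\sigma_j}|v_j|^2.
$$
Suppose $\sigma_n|v_0|\le r$, where $r$ is a small constant. Then $\sigma_k|v_0|\le Cr$ for $k\le n$, and induction on $k\le n$ gives $|v_k|\le2C\sigma_k|v_0|$ together with
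\begin{equation}\label{lin}
|v_k-Df^k(x)v_0|\le4C^4(\sigma_k|v_0|)^2.
\end{equation}

Now let $x$ be an $f$-recurrent Lebesgue density point of $\Lambda$, and let $w\in E^u_x$ with $|w|\le r/2$. Along a sequence $n\to\infty$ with $x_n\to x$, choose $w_n\in E^u_{x_n}$ tending to $w$. The vector $Df^{-n}w_n\in T_xM$ has length $|w_n|/\sigma_n\to0$. By density, it lies within $o(1/\sigma_n)$ of a vector $v_0$ with $\exp_xv_0\in\Lambda$. Then $\exp_{x_n}v_n\in\Lambda$, and $|v_n-w_n|\le4C^4|w|^2+o(1)$ by~\eqref{lin}. In the limit,
\begin{equation}\label{tangent}
\dist(\exp_xw,\Lambda)=O(|w|^2),
\end{equation}
with a constant independent of $x$. Such points $x$ are dense in $\Lambda$, so~\eqref{tangent} holds for all $x\in\Lambda$ and $w\in E^u_x$. It also holds for $w\in E^s_x$, by reversing time, and for $w\in\Rr X_H(x)$, by invariance.

Suppose that there is $p\in\EE\setminus\Lambda$, and let $x$ be a point of $\Lambda$ nearest to $p$. One of the three lines at $x$ contains a vector $w$ making an acute angle with a minimizing geodesic from $x$ to $p$. Then $\dist(\exp_x\tau w,p)\le\dist(\Lambda,p)-c\tau$ for some $c>0$ and all small $\tau>0$. Hence $\dist(\exp_x\tau w,\Lambda)\ge c\tau$, contradicting~\eqref{tangent}.
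\end{proof}

The following is the only consequence of non-hyperbolicity that we need.

\begin{lemma}\label{slow}
Let $H\in\Sm$ and $m\in\Nn$. Almost every point of $M\setminus\An(H)$ with positive exponent has on its orbit a non-periodic point $x\notin\CC(H)$, with vectors $u,s$ as in~\eqref{us}, such that
\begin{equation}\label{noncontr}
|\Phi_H^k(x)s|\le2\,|\Phi_H^m(x)s|,\qquad k=0,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{doering} and~\ref{bowen} and Fubini's theorem, $\bigcup_C\Lambda_C\setminus\An(H)$ is null. So it suffices to consider a point $y\notin\CC(H)\cup\bigcup_C\Lambda_C$ with $\lambda(H,y)>0$ and vectors $u,s$ as in~\eqref{us}. It is not periodic, for otherwise $s$ would be a contracted eigenvector of the return map and would satisfy~\eqref{contr} for some $C$.

Put $s_j=|\Phi_H^j(y)s|$. Suppose that for every $j\in\Zz$ there is $k\in\{1,\dots,m\}$ with $s_{j-k}>2s_j$. Iterating and using~\eqref{L}, we get $s_{j-n}\ge e^{-Lm}2^{n/m-1}s_j$ for all $j\in\Zz$ and $n\ge0$. This gives~\eqref{contr} for some $C$, a contradiction. Hence some $j$ has $s_{j-k}\le2s_j$ for $k=0,\dots,m$, and we take $x=\varphi_H^{j-m}(y)$.
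\end{proof}

\section{Proof of the main theorems}\label{mainproofs}

\subsection{Integrated Lyapunov exponent}

For $H\in\Sm$ and $T>0$ define
$$
\LE(H)=\int_M\lambda(H,x)\,d\mu(x),\qquad I_T(H)=\int_M\log\|\Phi_H^T(x)\|\,d\mu(x).
$$
By Lemma~\ref{oseledets}, dominated convergence and subadditivity,
\begin{equation}\label{inf}
\LE(H)=\lim_{T\to\infty}\frac{I_T(H)}T=\inf_{T>0}\frac{I_T(H)}T.
\end{equation}

\subsection{Decay of the exponent}

For $a>0$ let
$$
\Gamma_a(H)=\{x\in M\setminus\An(H)\colon\lambda(H,x)>a\}.
$$

\begin{proposition}\label{main}
Let $H\in\Sm$ and $a,\epsilon>0$. There is $\widetilde H\in\Sm$ with $\|\widetilde H-H\|_{C^2}<\epsilon$ and
$$
\LE(\widetilde H)\le\LE(H)-\frac a{250}\,\mu(\Gamma_a(H)).
$$
\end{proposition}

The point is that the decrease does not depend on $\epsilon$. The proof is given in section~\ref{end}.

\subsection{Proof of Theorem~\ref{thm1}}

For $H\in C^2(M,\Rr)$ let
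$$
F(H)=\mu(\CC(H))+\int_{M\setminus\An(H)}\lambda(H,x)\,d\mu(x).
$$
By subadditivity, the integral equals $\inf_n\frac1n\int_{M\setminus\An(H)}\log\|D\varphi_H^n\|\,d\mu$. The conditions $x\in\CC(H)$ and $x\notin\An(H)$ are closed in $(x,H)$, and the integrands are continuous and non-negative. So, by Fatou's lemma, $F$ is upper semicontinuous, and the sets $\{F<1/k\}$ are open.

They are also dense. Let $\mathcal U$ be a non-empty bounded open set of Hamiltonians, with constant $L$ in~\eqref{L}, and let $a>0$. Choose $H\in\mathcal U\cap\Sm$ with
$$
\LE(H)<\inf_{\mathcal U\cap\Sm}\LE+\frac{a^2}{250}.
$$
Proposition~\ref{main}, with $\epsilon$ so small that $\widetilde H\in\mathcal U$, forces $\mu(\Gamma_a(H))<a$. Therefore $F(H)\le a\mu(M)+aL$, which is as small as we wish.

Hence $\mathfrak R=\{F=0\}$ is residual. For $H\in\mathfrak R$, the set $\CC(H)$ is null and all exponents vanish $\mu$-a.e.\ outside $\An(H)$. By Fubini's theorem, for almost every energy outside $H(\CC(H))$, each surface of that energy is Anosov or has zero exponents $\mu_\EE$-a.e. These surfaces fill a set of full measure. Such a set is dense and coincides mod $0$ with the open set $M$. \qed

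\subsection{Proof of Theorem~\ref{thm2}}

Take $D=\An(H)$, and let $Z$ be the set of points outside $D$ where all exponents vanish. Then $M=D\cup Z\pmod0$ because $F(H)=0$. By the persistence recalled in section~\ref{hyp}, each point of $D$ has a compact invariant neighbourhood made of Anosov surfaces with common constants. Over it, $E^u$ and $E^s$ project to a continuous invariant splitting $\NN^+\oplus\NN^-$ with $\|\Phi_H^m|_{\NN^-}\|\le\frac12\|\Phi_H^m|_{\NN^+}\|$ for some $m$, that is, to a dominated splitting. Countably many of these neighbourhoods cover $D$. \qed

\section{Perturbing the Hamiltonian}\label{perturb}

From now on $H\in\Sm$ and $0<\epsilon<1$ are fixed. Let $L$ satisfy~\eqref{L} on the unit ball around $H$, and choose $\rho>0$ with
$$
8e^{2L}\rho^2<\epsilon.
$$
Fix an integer $N\ge4\rho^{-4}$. By recurrence, we can fix $m\in\Nn$ such that the simple random walk on $\Zz$ started at $\pm N$ visits $0$ within $m$ steps with probability greater than $1/2$. Put $\ell=m+1$.

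\subsection{Flowbox coordinates}

Let $x\notin\CC(H)$ be non-periodic. In Darboux's theorem, any smooth function with non-zero differential can be taken as one of the coordinates~\cite[\S43]{A}. So there are coordinates $(t,h,z)\in\Rr\times\Rr\times\Rr^2$ near $x$ in which
$$
\omega=dt\wedge dh+\omega_0,\qquad H=h,\qquad X_H=\partial_t,
$$
where $\omega_0$ is the area form of the $z$-plane. Write $\xi=(h,z)$ and $x=(0,\xi_0)$.

Let $T\ge\ell$. If $B$ is a small enough open ball about $\xi_0$, the flow extends these coordinates to an embedded box $[-3T,3T]\times B$. We shrink $B$ until the Riemannian norms at $(t,\xi)$ and $(t,\xi_0)$ differ by a factor of at most $2$ throughout the box, and call the result a \emph{$T$-flowbox} at $x$. Its base $B$ is identified with $\{0\}\times B\subset M$. We write $|U|$ for the Lebesgue measure of $U\subset B$, so that $d\mu=dt\,d\xi$.

In the flowbox every $\NN_y$ is the $z$-plane and $\Phi_H^t$ is the identity. Only the norm varies. At $(t,\xi)$ it is within a factor $2$ of
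$$
|v|_t:=|\Phi_H^t(x)v|,\qquad v\in\Rr^2.
$$

Let $K(t,h,z)$ be a $C^\infty$ function with compact support in $(0,\ell)\times B$ and $|\partial_hK|<1/2$. Then $\Psi(t,h,z)=(t,h-K(t,h,z),z)$ extends to a diffeomorphism of $M$ that is the identity outside the support of $K$. Define
$$
H_K=H\circ\Psi^{-1}=H+K\circ\Psi^{-1}.
$$
This Hamiltonian has the same critical points as $H$, and it equals $H$ outside the support of $K$. We call $K$ \emph{admissible} if $\|H_K-H\|_{C^2}<\epsilon$. For functions $K$ with disjoint supports the differences $H_K-H$ add up, so a finite sum of admissible functions with disjoint supports is admissible.

In the flowbox $H_K=h+K(t,H_K,z)$. Differentiating, we find on the level $H_K=e$
$$
(1-\partial_hK)\,dH_K=dh+\partial_tK\,dt+d_zK,
$$
with the derivatives of $K$ evaluated at $(t,e,z)$. Hamilton's equations on this level therefore read
\begin{equation}\label{reduced}
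\dot t=\frac1{1-\partial_hK},\qquad\frac{dz}{dt}=Y(t,e,z),\qquad\text{where }\ \iota_Y\omega_0=d_zK.
\end{equation}
So the orbit entering at $(0,\xi)$ leaves at a point $(\ell,g_K(\xi))$, after a time between $\ell/2$ and $3\ell/2$. The diffeomorphism $g_K$ of $B$ preserves $h$, and on each level of $h$ it is the time-$\ell$ map of the area-preserving equation for $z$ in~\eqref{reduced}. In particular it preserves Lebesgue measure. If $K$ is supported in $(0,\ell)\times U$, then $g_K(U)=U$.

The transversal linear Poincar\'e flow of $H_K$ along this passage is the derivative of $g_K$ in the $z$-plane. We denote it by $P_K(\xi)\in\mathrm{SL}(2,\Rr)$.

\subsection{Oscillating shears}

For $w\in\Rr^2\setminus\{0\}$ consider the shear $S_w$ and its inverse,
$$
S_w^{\pm1}v=v\pm\omega_0(w,v)\,w.
$$

\begin{lemma}\label{shear}
Let $k\in\{0,\dots,m\}$, $0<|w|_k\le\rho$ and $0<\kappa<1$. For every open $U\subset B$ there are an admissible $K$ supported in $(k,k+1)\times U$ and open sets $U_+,U_-\subset U$ such that
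$$
|U_\pm|\ge\frac\kappa2|U|\qquad\text{and}\qquad P_K=S_w^{\pm1}\ \text{ on }U_\pm.
$$
\end{lemma}

\begin{proof}
Assume $U\ne\emptyset$. As $|w|_k$ is a quotient norm, there is $c\in\Rr$ such that $w+c\,\partial_t$ has length $|w|_k$ at $(k,\xi_0)$. Consider the linear function
$$
\vartheta(h,z)=\omega_0(w,z)+ch.
$$
Its Hamiltonian vector field $w+c\,\partial_t$ is invariant under $\varphi_H^t$. Hence
\begin{equation}\label{phase}
|d\vartheta|\le2e^L\rho\quad\text{on }[k,k+1]\times B.
\end{equation}
Choose the following $C^\infty$ functions:
\begin{itemize}
\item $\beta(t)$, supported in $(k,k+1)$, with $0\le\beta\le2$ and $\int\beta=1$;
\item $\chi(\xi)$, compactly supported in $U$, with $0\le\chi\le1$ and $\chi=1$ near the closure of an open set $V$ with $|V|>\sqrt\kappa\,|U|$;
\item $\psi$ on $\Rr/\Zz$, with $|\psi''|\le1$ and $\psi''=\pm1$ on open arcs $J_\pm$ of length $\sqrt\kappa/2$.
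\end{itemize}
For small $\delta>0$ set
$$
K(t,\xi)=\delta^2\,\beta(t)\,\chi(\xi)\,\psi\bigl(\vartheta(\xi)/\delta\bigr).
$$
As $\delta\to0$ with all else fixed, $K$ and $dK$ are $O(\delta)$, and
$$
D^2K=\beta\,\chi\,\psi''(\vartheta/\delta)\;d\vartheta\otimes d\vartheta+O(\delta).
$$
Thus $\Psi^{-1}$ is $O(\delta)$-close to the identity in $C^1$ and bounded in $C^2$. By the chain rule, $H_K-H=K\circ\Psi^{-1}$ is $O(\delta)$ in $C^1$ and has Hessian $(D^2K)\circ\Psi^{-1}+O(\delta)$. Now~\eqref{phase} gives $\|H_K-H\|_{C^2}\le8e^{2L}\rho^2+O(\delta)$, so $K$ is admissible for small $\delta$.

Where $\chi$ is identically $1$, equation~\eqref{reduced} becomes $dz/dt=\delta\beta(t)\psi'(\vartheta/\delta)\,w$, and $\vartheta$ is constant along its solutions. For small $\delta$, the solutions starting in $V$ stay in that region. So on $V$
$$
g_K(h,z)=\bigl(h,\,z+\delta\psi'(\vartheta/\delta)\,w\bigr),\qquad P_Kv=v+\psi''(\vartheta/\delta)\,\omega_0(w,v)\,w.
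$$
Take $U_\pm=\{\xi\in V\colon\vartheta(\xi)/\delta\in J_\pm\bmod1\}$. Since $\vartheta$ is a non-zero linear function, $|U_\pm|$ tends to $\sqrt\kappa\,|V|/2>\kappa|U|/2$ as $\delta\to0$.
\end{proof}

\subsection{Exchanging the directions}

\begin{lemma}\label{exchange}
Let $u,s$ be a basis of $\Rr^2$ with $|s|_k\le2|s|_m$ for $k=0,\dots,m$. For every open $U\subset B$ there is an admissible $K$ supported in $(0,\ell)\times U$ such that $P_Ku\in\Rr s$ on an open subset of $U$ of measure at least $|U|/4$.
\end{lemma}

\begin{proof}
Rescale $s$ so that $|s|_m=\rho/2$. Then Lemma~\ref{shear} applies to $S_s$ for every $k$. Let $r$ be the vector orthogonal to $s$ for $|\cdot|_m$ with $\omega_0(s,r)=1$, so that $|r|_m=2/\rho$. Rescale $u$ so that $u=r+\alpha s$. Choose $n=\pm N$ such that $b=\alpha+n$ satisfies $|b|\ge N$. Then $S_s^nu=r+bs$. The vector $w=|b|^{-1/2}r$ has $|w|_m\le\rho$, by the choice of $N$, and
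$$
S_w^{\pm1}(r+bs)=r+bs\mp\frac b{|b|}\,r.
$$
So one of the maps $S_w^{\pm1}$, call it $R$, satisfies $RS_s^nu=bs$. It remains to obtain $P_K=RS_s^n$ on a quarter of $U$.

Let $q_k(j)$ be the probability that the simple random walk started at $j\in\Zz$ visits $0$ within $m-k$ steps. We prove the following by downward induction on $k=m,\dots,0$.

\smallskip
\noindent\emph{For all $j\in\Zz$, $0<\kappa<1$ and open $U\subset B$, there is an admissible $K$ supported in $(k,\ell)\times U$ with $P_K=RS_s^j$ on an open subset of $U$ of measure at least $\frac\kappa2q_k(j)|U|$.}
\smallskip

For $j=0$ this is Lemma~\ref{shear}, applied to $w$ on the interval $(m,m+1)$. For $k=m$ and $j\ne0$ we have $q_k(j)=0$, and $K=0$ will do.

Let $k<m$ and $j\neq0$. Lemma~\ref{shear} gives $K_0$, supported in $(k,k+1)\times U$, with $P_{K_0}=S_s^{\pm1}$ on open sets $U_\pm$ of measure at least $\sqrt\kappa\,|U|/2$. Their images $g_{K_0}(U_\pm)$ are disjoint open subsets of $U$ with the same measures. Apply the inductive hypothesis to them, with $j\mp1$ and $\sqrt\kappa$, to get functions $K_\pm$ supported in $(k+1,\ell)\times g_{K_0}(U_\pm)$. The three supports are disjoint, so $K=K_0+K_++K_-$ is admissible. On $U_\pm$ we have $g_K=g_{K_\pm}\circ g_{K_0}$. Hence $P_K=RS_s^{j\mp1}S_s^{\pm1}=RS_s^j$ on an open set of measure at least
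$$
\frac\kappa4\bigl(q_{k+1}(j-1)+q_{k+1}(j+1)\bigr)|U|=\frac\kappa2q_k(j)|U|.
$$
This completes the induction. As $q_0(n)>1/2$, the lemma follows by taking $k=0$, $j=n$ and $\kappa$ close to $1$.
\end{proof}

\begin{remark}
One might try to use a single function $\vartheta$ on all the intervals $(k,k+1)$, so that the shears add up with the same sign. But a lift of $s$ to $TM$ may drift along $X_H$, and then~\eqref{phase} requires a new constant $c$ on each interval. The random walk needs no relation between successive choices.
\end{remark}

\section{Proof of Proposition~\ref{main}}\label{end}

Fix $a>0$ and write $\Gamma=\Gamma_a(H)$. We may assume $\mu(\Gamma)>0$. Call $x\notin\CC(H)$ \emph{good} if it is non-periodic and has vectors $u,s\in\NN_x$ with $\omega(u,s)=1$ that satisfy~\eqref{noncontr}, as well as~\eqref{us} for some $\lambda>a$. By Lemma~\ref{slow}, the orbit of almost every point of $\Gamma$ contains a good point.

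\subsection{Local}

\begin{lemma}\label{local}
For each good $x$ there is $T(x)\ge\ell$ with the following property. If $T\ge T(x)$ and $U$ is an open subset of the base of a $T$-flowbox at $x$, then some admissible $K$ supported in $(0,\ell)\times U$ satisfies
$$
I_T(H_K)\le I_T(H)-\frac a{10}\,T^2|U|.
$$
\end{lemma}

\begin{proof}
Let $K$ be given by Lemma~\ref{exchange}, and let $U'\subset U$ be the set where $P_Ku\in\Rr s$. Below, the constant $C$ and the terms $o(T)$ depend on $x$, but not on the flowbox, $U$, $K$, $t$ or $\xi$. By~\eqref{us},
\begin{equation}\label{unif}
|u|_t=e^{\lambda t+o(T)},\qquad|s|_t=e^{-\lambda t+o(T)},\qquad|t|\le2T.
\end{equation}
Put $\Delta(y)=\log\|\Phi_{H_K}^T(y)\|-\log\|\Phi_H^T(y)\|$. This function is at most $LT$, and it vanishes outside $[-T,\ell]\times U$.

Consider $y=(-t,\xi)$ with $\xi\in U$ and $0\le t\le T-2\ell$. After time $T$ its $H_K$-orbit has crossed the perturbation and is at $(t',g_K(\xi))$, where $|t'-(T-t)|\le\ell/2$. In the coordinates, $\Phi_{H_K}^T(y)=P_K(\xi)$. The crossing takes time at most $3\ell/2$, so by~\eqref{L} the entries of $P_K(\xi)$ in the basis $u,s$ are bounded by a constant. Let $p(\xi)$ be the $u$-coordinate of $P_K(\xi)u$.

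The coordinates of a vector $v$ in this basis are $\omega_0(v,s)$ and $\omega_0(u,v)$. They are bounded by $|v|_{-t}|s|_{-t}$ and $|v|_{-t}|u|_{-t}$, respectively. Therefore
$$
\|\Phi_{H_K}^T(y)\|\le C\Bigl(|p(\xi)|\,|u|_{t'}|s|_{-t}+|u|_{t'}|u|_{-t}+|s|_{t'}|s|_{-t}+|s|_{t'}|u|_{-t}\Bigr).
$$
By~\eqref{unif} the logarithms of the four products of norms are, up to $o(T)$,
$$
\lambda T,\qquad\lambda(T-2t),\qquad\lambda(2t-T),\qquad-\lambda T.
$$
The first term is absent when $\xi\in U'$. On the other hand,
$$
\|\Phi_H^T(y)\|\ge\frac{|u|_{T-t}}{4|u|_{-t}}=e^{\lambda T+o(T)}.
$$
So $\Delta(y)\le o(T)$ for all $\xi\in U$, and $\Delta(y)\le-\lambda(T-|T-2t|)+o(T)$ for $\xi\in U'$.

The rest of $[-T,\ell]\times U$ has measure $3\ell|U|$, so it contributes at most $3\ell LT|U|$ to $\int\Delta\,d\mu$. Since $|U'|\ge|U|/4$,
\begin{align*}
I_T(H_K)-I_T(H)&\le-\frac{\lambda|U|}4\int_0^{T-2\ell}(T-|T-2t|)\,dt+o(T^2)|U|\\
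&=\Bigl(-\frac\lambda8+o(1)\Bigr)T^2|U|.
\end{align*}
As $\lambda>a$, this proves the lemma.
\end{proof}

\subsection{Global}

For $T\in\Nn$, choose a $T$-flowbox, with base $B_x$, at each good $x$ with $T(x)\le T$. Let $W_T$ be the union of the open sets $\varphi_H^{(-T,T)}(B_x)$. Almost every point of $\Gamma$ lies in $W_T$ for all large $T$. By Fatou's lemma and~\eqref{inf}, we can fix $T$ such that $\mu(W_T)>\mu(\Gamma)/2$ and
\begin{equation}\label{choiceT}
\frac{I_T(H)}T\le\LE(H)+\Bigl(\frac1{240}-\frac1{250}\Bigr)a\mu(\Gamma).
\end{equation}
Take finitely many of the bases, $B_1,\dots,B_n$, such that $\bigcup_i\varphi_H^{(-T,T)}(B_i)$ still has measure greater than $\mu(\Gamma)/2$.

Define open subsets $U_i\subset V_i$ of $B_i$ inductively. Put
$$
V_i=B_i\setminus\bigcup_{j<i}\varphi_H^{[-2T,2T]}(\overline{U_j}),
$$
and let $U_i$ have compact closure in $V_i$ and $|U_i|\ge|V_i|/2$. Every $B_i$ is contained in $\bigcup_j\varphi_H^{[-2T,2T]}(V_j)$, so
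\begin{equation}\label{cover}
\frac{\mu(\Gamma)}2<\sum_j\mu\bigl(\varphi_H^{[-3T,3T]}(V_j)\bigr)=6T\sum_j|V_j|\le12T\sum_j|U_j|.
\end{equation}

Let $K_i$ be given by Lemma~\ref{local} for $U_i$, and set
$$
\widetilde H=H+\sum_i(H_{K_i}-H).
$$
By construction, no $H$-orbit segment of length at most $2T$ joins two different sets $U_i$. Since $\ell\le T$, the sets $Q_i=\varphi_H^{[-T,\ell]}(U_i)$ are pairwise disjoint, and so are the supports of the perturbations. Hence $\|\widetilde H-H\|_{C^2}<\epsilon$. Also $\widetilde H\in\Sm$, as it has the same critical points as $H$.

An $H_{K_i}$-orbit starting in $Q_i$ stays in $\varphi_H^{[-T,T+\ell]}(U_i)$ up to time $T$. For the same reason as before, this set misses the supports of the other perturbations. Thus $\Phi_{\widetilde H}^T=\Phi_{H_{K_i}}^T$ on $Q_i$, and $\Phi_{\widetilde H}^T=\Phi_H^T$ outside $\bigcup_iQ_i$. The gains therefore add up, and by~\eqref{cover}
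$$
I_T(\widetilde H)\le I_T(H)-\frac a{10}T^2\sum_i|U_i|\le I_T(H)-\frac a{240}\,T\mu(\Gamma).
$$
Dividing by $T$ and using~\eqref{inf} and~\eqref{choiceT}, we obtain
$$
\LE(\widetilde H)\le\LE(H)-\frac a{250}\,\mu(\Gamma),
$$
which proves Proposition~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{A} V.~I.~Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

\bibitem{Be} M.~Bessa, The Lyapunov exponents of generic zero divergence three-dimensional vector fields, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 1445--1472.

\bibitem{BD} M.~Bessa and J.~Lopes Dias, Generic dynamics of $4$-dimensional $C^2$ Hamiltonian systems, \emph{Comm. Math. Phys.} 281 (2008), 597--619; arXiv:0704.3028.

\bibitem{B1} J.~Bochi, Genericity of zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 22 (2002), 1667--1696.

\bibitem{B2} J.~Bochi, $C^1$-generic symplectic diffeomorphisms: partial hyperbolicity and zero centre Lyapunov exponents, \emph{J. Inst. Math. Jussieu} 9 (2010), 49--93; arXiv:0801.2960.

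\bibitem{BV1} J.~Bochi and M.~Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, \emph{Ann. of Math.} 161 (2005), 1423--1485.

\bibitem{BV2} J.~Bochi and M.~Viana, Lyapunov exponents: how frequently are dynamical systems hyperbolic?, in \emph{Modern Dynamical Systems and Applications}, Cambridge Univ. Press, 2004, 271--297.

\bibitem{BR} R.~Bowen and D.~Ruelle, The ergodic theory of Axiom A flows, \emph{Invent. Math.} 29 (1975), 181--202.

\bibitem{D} C.~I.~Doering, Persistently transitive vector fields on three-dimensional manifolds, in \emph{Dynamical Systems and Bifurcation Theory}, Pitman Res. Notes Math. Ser. 160, 1987, 59--89.

\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem{M1} R.~Ma\~n\'e, Oseledec's theorem from the generic viewpoint, in \emph{Proc. Internat. Congress of Mathematicians (Warsaw, 1983)}, 1269--1276.

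\bibitem{M2} R.~Ma\~n\'e, The Lyapunov exponents of generic area preserving diffeomorphisms, in \emph{International Conference on Dynamical Systems (Montevideo, 1995)}, Pitman Res. Notes Math. Ser. 362, 1996, 110--119.

\bibitem{MS} S.~M\"uller and V.~\v{S}ver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, \emph{Ann. of Math.} 157 (2003), 715--742.

\bibitem{O} V.~I.~Oseledets, A multiplicative ergodic theorem: Lyapunov characteristic numbers for dynamical systems, \emph{Trans. Moscow Math. Soc.} 19 (1968), 197--231.

\bibitem{X} Z.~Xia, Hyperbolic invariant sets with positive measures, \emph{Discrete Contin. Dyn. Syst.} 15 (2006), 811--818; arXiv:math/0503437.

\end{thebibliography}

\end{document}
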